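# Exponential generating functions for all Wilson moments, and the differential transcendence of their translates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gessel and Zeng found the exponential generating function of the moments of the Wilson polynomials when one parameter equals $0$ or $1/2$. We find it for all parameters, and show that a formula of their type cannot exist in general. We then treat translated Wilson and continuous dual Hahn polynomials, and determine exactly when the generating function satisfies an algebraic differential equation: the translation must be zero, or the moment functional must have finite rank. This classifies Dumont's six-parameter polynomials. It also proves that the exponential generating function of the median Genocchi numbers satisfies no algebraic differential equation, even with coefficients that are arbitrary meromorphic functions on $\mathbb C$.

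## 1. Introduction

### 1.1. Setting

Let $p\in\{3,4\}$, and let $(a_1,\dots,a_p)$ be complex parameters, written $(a,b,c)$ or $(a,b,c,d)$. If $p=4$, assume that $s=a+b+c+d\notin\mathbb Z_{\le0}$. Put
$$\phi_k^a(X)=\prod_{l=0}^{k-1}\bigl(X+(a+l)^2\bigr).$$
Define a linear functional $\mathcal L$ on $\mathbb C[X]$ by $\mathcal L(\phi_k^a)=v_k$, where
$$v_k=\frac{(a+b)_k(a+c)_k(a+d)_k}{(s)_k}\quad(p=4),\qquad v_k=(a+b)_k(a+c)_k\quad(p=3).$$
The numbers $m_n=\mathcal L(X^n)$ are the moments of the Wilson polynomials if $p=4$, and of the continuous dual Hahn polynomials if $p=3$ [GZ, §§2, 4]. For $p=3$ they are the Dumont–Foata polynomials.

We use two classical facts. First, $\mathcal L$ is symmetric in $a_1,\dots,a_p$. Second,
$$\det(m_{i+j})_{0\le i,j\le n}=h_0h_1\cdots h_n,\tag{1}$$
where
$$h_n=\frac{n!\prod_{i<j}(a_i+a_j)_n}{(s+n-1)_n(s)_{2n}}\quad(p=4),\qquad h_n=n!\prod_{i<j}(a_i+a_j)_n\quad(p=3).$$
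For positive parameters both facts follow from the orthogonality relations [KLS, (9.1.2), (9.3.2)]. They are identities between rational functions of the parameters, so they hold in the whole range considered here.

For any sequence $(m_n)$ and any $\delta\in\mathbb C$, define
$$m_n(\delta)=\sum_{k=0}^n\binom nk\delta^{n-k}m_k,$$
$$E_\delta(t)=\sum_{n\ge0}m_n(\delta)\frac{t^{2n}}{(2n)!},\qquad S_\delta(t)=\sum_{n\ge0}m_n(\delta)\frac{t^{2n+1}}{(2n+1)!}.$$
Thus $E_\delta=S_\delta'$. We write $E=E_0$ and $S=S_0$. For the functional above, $m_n(\delta)=\mathcal L((X+\delta)^n)$ is the $n$th moment of the translated orthogonal polynomials.

Let $\mathcal O$ be the ring of entire functions and $\mathcal M$ the field of meromorphic functions on $\mathbb C$. A holomorphic germ $f$ is *differentially algebraic over $\mathcal M$* if $P(f,f',\dots,f^{(\ell)})=0$ for some nonzero polynomial $P$ over $\mathcal M$. Equivalently, $f$ and its derivatives generate a field of finite transcendence degree over $\mathcal M$. Otherwise $f$ is *differentially transcendental over $\mathcal M$*.

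Differential algebraicity is preserved by field operations, differentiation and integration. It is also preserved by substitution into algebraic, elementary, elliptic or ${}_mF_n$ functions. Differential transcendence therefore excludes every finite formula built from meromorphic functions in these ways. Note that $E_\delta$ is differentially algebraic if and only if $S_\delta$ is.

### 1.2. Previous results

Gessel and Zeng [GZ, §3] proved for the Wilson moments that
$$E(t)={}_3F_2\!\left(\begin{matrix}b,\ c,\ d\\ b+c+d,\ \frac12\end{matrix};\sin^2\frac t2\right)\qquad\text{if }a=0,$$
$$S(t)=2\sin\frac t2\;{}_3F_2\!\left(\begin{matrix}b+\frac12,\ c+\frac12,\ d+\frac12\\ b+c+d+\frac12,\ \frac32\end{matrix};\sin^2\frac t2\right)\qquad\text{if }a=\tfrac12.$$
These are the best results I know for $p=4$. For $p=3$, Carlitz [C] had given a general formula, which is described as cumbersome in [GZ].

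Gessel and Zeng [GZ, §4] also identified Dumont's six-parameter polynomials and the median Genocchi numbers as translated moments with $p=3$. They remark that the median Genocchi numbers "do not seem to have a simple exponential generating function". Deb and Sokal [DS, §2.6] likewise record that none is known. I know of no previous proof of such an obstruction.

Klazar [K] and Bostan, Di Vizio and Raschel [BDR] proved differential transcendence for the *ordinary* generating functions of the Bell, Bernoulli, Genocchi and related numbers, using difference equations. The exponential generating functions in their examples are elementary.

### 1.3. New results

**Theorem 1.** Let $m_n=\mathcal L(X^n)$.

**(a)** For $r\in\{0,1\}$ and small $t$,
$$\sum_{n\ge0}m_n\frac{t^{2n+r}}{(2n+r)!}
=\Bigl(2\sin\frac t2\Bigr)^{r}\Bigl(\cos\frac t2\Bigr)^{2a-r}
\sum_{k,j\ge0}\frac{v_k\,(\frac r2-a)_j(\frac{r+1}2-a)_j}{(r+\frac12)_{k+j}\,k!\,j!}
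\Bigl(\sin^2\frac t2\Bigr)^k\Bigl(-\tan^2\frac t2\Bigr)^j.\tag{2}$$

**(b)** With $\vartheta=-i\,d/dt$,
$$\prod_{j=1}^p(a_j-\vartheta)\,S=e^{it}\prod_{j=1}^p(a_j+\vartheta)\,S.\tag{3}$$

**(c)** Suppose that $a_i+a_j\notin\mathbb Z$ for all $i\le j$. Then neither $S$ nor $E$ satisfies a nonzero homogeneous linear differential equation of order less than $p$ over $\mathbb C(e^{it})$.

For $a=r/2$ only the terms with $j=0$ survive in (2), and we recover the two formulas of Gessel and Zeng. For $p=4$ the double sum is a Kampé de Fériet function. For $p=3$ it is a single Appell function; for example,
$$E(t)=\Bigl(\cos\frac t2\Bigr)^{2a}F_3\Bigl(a+b,\,-a;\ a+c,\,\tfrac12-a;\ \tfrac12;\ \sin^2\frac t2,\,-\tan^2\frac t2\Bigr).\tag{4}$$
In view of [C], no priority is claimed for the existence of a series formula when $p=3$.

If $R$ is rational, a function $\sin^\lambda(t/2)\cos^\mu(t/2)\,{}_3F_2(R(e^{it}))$ satisfies an equation of order at most three over $\mathbb C(e^{it})$. So by (c), when $2a\notin\mathbb Z$ and $b,c,d$ are generic, there is no formula of the Gessel–Zeng type.

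Our main result describes all translates, for all complex parameters.

**Theorem 2.** Let $m_n=\mathcal L(X^n)$ and $\delta\in\mathbb C$. The following are equivalent.

1. $S_\delta$ is differentially algebraic over $\mathcal M$.
2. $S_\delta$ satisfies a nonzero homogeneous linear differential equation over $\mathbb C[e^{it}]$.
3. Either $\delta=0$, or $a_i+a_j\in\mathbb Z_{\le0}$ for some $i<j$.

By (1), the second alternative in condition 3 holds exactly when there is no infinite sequence of orthogonal polynomials for $\mathcal L$. The transcendence comes from a general theorem on binomial transforms.

**Theorem 3.** Let $(m_n)$ be any sequence for which $S$ converges near $0$. Suppose that $S$ satisfies a nonzero homogeneous linear differential equation over $\mathcal M$, and that its analytic continuation has infinitely many singular points. Then $S_\delta$ and $E_\delta$ are differentially transcendental over $\mathcal M$ for every $\delta\ne0$.

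Singular points are defined in §3; they include poles.

**Corollary 4.** Let $\Gamma_n(\alpha,\bar\alpha,\beta,\bar\beta,\gamma,\bar\gamma)$ be Dumont's generalized Dumont–Foata polynomials, as in [GZ, §4]. Suppose that none of $\bar\alpha+\beta$, $\bar\beta+\gamma$, $\bar\gamma+\alpha$ lies in $\mathbb Z_{\le0}$. Put $x=\alpha-\bar\alpha$, $y=\beta-\bar\beta$, $z=\gamma-\bar\gamma$. Then $\sum_n\Gamma_{n+1}t^{2n}/(2n)!$ is differentially algebraic over $\mathcal M$ if and only if
$$x^2+y^2+z^2=2(xy+yz+zx).$$
In that case it equals (4), with $a+b=\bar\alpha+\beta$, $\ b+c=\bar\beta+\gamma$ and $c+a=\bar\gamma+\alpha$.

**Corollary 5.** Let $(H_{2n+1})_{n\ge0}=(1,1,2,8,56,608,\dots)$ be the median Genocchi numbers. Then $\sum_nH_{2n+1}t^{2n+1}/(2n+1)!$ is differentially transcendental over $\mathcal M$. The same holds with $H_{2n+1}$ replaced by the median Bernoulli numbers $\sum_k\binom nkB_{n+k}$.

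## 2. Proof of Theorem 1

**(a)** We begin with the expansion used in Gessel and Zeng's second proof. Put $\epsilon=r/2$ and
$$e_n(t)=\frac{(2\sin(t/2))^{2n+r}}{(2n+r)!},\qquad e_{-1}=0.$$
Differentiation gives $e_n''=e_{n-1}-(n+\epsilon)^2e_n$. Hence the formal series $G=\sum_n\phi_n^\epsilon(X)e_n(t)$ satisfies $G''=XG$. Also $G=t^r+O(t^2)$. Therefore
$$\sum_{n\ge0}X^n\frac{t^{2n+r}}{(2n+r)!}=\sum_{n\ge0}\phi_n^\epsilon(X)\,e_n(t).\tag{5}$$

Next we change basis, using the following form of the Pfaff–Saalschütz identity:
$$\phi_n^\epsilon=\sum_{k=0}^n\binom nk(\epsilon-a)_{n-k}(\epsilon+a+k)_{n-k}\,\phi_k^a.\tag{6}$$
It can be checked by induction on $n$. We have
$$\bigl(X+(\epsilon+n)^2\bigr)\phi_k^a=\phi_{k+1}^a+(\epsilon-a+n-k)(\epsilon+a+n+k)\,\phi_k^a,$$
and the inductive step then reduces to
$$k(\epsilon+a+k-1)+(n+1-k)(\epsilon+a+n+k)=(n+1)(\epsilon+a+n).$$

Substitute (6) in (5) and apply $\mathcal L$. Put $y=\sin^2(t/2)$. Since $(2n+r)!=4^nn!\,(r+\frac12)_n$, the left side of (2) equals
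$$\Bigl(2\sin\frac t2\Bigr)^r\sum_{k\ge0}\frac{v_k\,y^k}{k!\,(r+\frac12)_k}\;{}_2F_1\!\left(\begin{matrix}\epsilon-a,\ \epsilon+a+k\\ r+\frac12+k\end{matrix};y\right).$$
By Pfaff's transformation, the ${}_2F_1$ equals
$$(1-y)^{a-\epsilon}\,{}_2F_1\!\left(\begin{matrix}\epsilon-a,\ \epsilon+\frac12-a\\ r+\frac12+k\end{matrix};\frac y{y-1}\right).$$
This proves (2) as an identity of formal power series.

For some constant $C$ we have $|v_k|\le C^k(k!)^2$, and $(r+\frac12)_{k+j}\ge2^{-k-j}k!\,j!$. So the coefficients of the double series grow at most exponentially in $k+j$, and it converges for small $t$.

**(b)** Put $A(u)=\prod_j(a_j+u)$. Define a linear functional $\Lambda$ on $\mathbb C[u]$ which vanishes on even polynomials and satisfies $\Lambda(uf(-u^2))=\mathcal L(f)$. We claim the Pearson-type identity
$$\Lambda\bigl(A(u)g(u+\tfrac12)\bigr)=\Lambda\bigl(A(-u)g(u-\tfrac12)\bigr)\qquad(g\in\mathbb C[u]).\tag{7}$$
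The right side equals $-\Lambda(A(u)g(-u-\frac12))$. So (7) is automatic for odd $g$, and for even $g$ it says that the left side is zero.

The even polynomials have the basis $g_k(u)=(a+\frac12+u)_k(a+\frac12-u)_k$. With $X=-u^2$,
$$A(u)\,g_k(u+\tfrac12)=\phi_k^a(X)\,A_k(u),$$
where $A_k$ is $A$ with $a$ replaced by $a+k$. The odd part of $A_k$ is
$$\begin{aligned}&u\bigl[(a+b+k)(a+c+k)(a+d+k)-(s+k)(X+(a+k)^2)\bigr]&&(p=4),\\&u\bigl[(a+b+k)(a+c+k)-(X+(a+k)^2)\bigr]&&(p=3).\end{aligned}$$
For $g=g_k$, the left side of (7) is therefore
$$(a+b+k)(a+c+k)(a+d+k)v_k-(s+k)v_{k+1}\quad\text{or}\quad(a+b+k)(a+c+k)v_k-v_{k+1}.$$
Both expressions vanish, which proves (7).

Now apply (7) to $g(u)=e^{itu}$, coefficientwise in $t$. Since $\Lambda(e^{itu})=iS(t)$ and $\vartheta e^{itu}=ue^{itu}$, we get $e^{it/2}A(\vartheta)S=e^{-it/2}A(-\vartheta)S$. This is (3).

**(c)** In the variable $w=(-1)^pe^{it}$ we have $\vartheta=w\,d/dw$. Equation (3) becomes the hypergeometric equation
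$$\prod_j(\vartheta+\beta_j-1)S=w\prod_j(\vartheta+\alpha_j)S,\qquad \alpha_j=a_j,\quad\beta_j=1-a_j.$$
Its monodromy representation is irreducible when no $\alpha_i-\beta_j$ is an integer [BH, §3], and this is our hypothesis. Hence the branches of $S$, as a function of $w$, span a space of dimension $p$.

The operator $\vartheta$ commutes with monodromy and is nonzero on this space, so it is injective there. Thus the branches of $E=i\vartheta S$ also span a space of dimension $p$. A linear equation over $\mathbb C(w)$ satisfied by a function is satisfied by all its branches, so its order is at least $p$. ∎

## 3. A monodromy criterion for differential transcendence

Fix a closed discrete set $\Sigma\subset\mathbb C$. Put $Y=\mathbb C\setminus\Sigma$ and fix $z_0\in Y$.

A holomorphic germ $f$ at $z_0$ is *continuable* if it continues holomorphically along every path in $Y$ starting at $z_0$. Its *branches* are its continuations $f^\gamma$ along loops $\gamma$ at $z_0$. We write $W(f)$ for their linear span over $\mathbb C$.

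Let $\sigma\in\Sigma$, and take a disc centred at $\sigma$ containing no other point of $\Sigma$. We call $\sigma$ a *singular point* of $f$ if some continuation of $f$ to a point of the punctured disc fails to extend holomorphically to the whole disc. This does not depend on the disc.

The proofs in this section use two standard tools of differential algebra: linearization, and the Zariski closure of a monodromy group. We abbreviate $P(f,f',\dots,f^{(\ell)})$ to $P[f]$.

**Lemma 6.** Let $0\ne P\in\mathcal O[y_0,\dots,y_\ell]$, and let $V$ be a finite-dimensional space of germs at $z_0$. Then $Z(V)=\{f\in V:P[f]=0\}$ is an algebraic subset of $V$ of dimension at most $\ell$.

*Proof.* Each Taylor coefficient of $P[f]$ is a polynomial function of $f\in V$. So $Z(V)$ is algebraic. Let $Z'$ be an irreducible component.

Among the nonzero $Q\in\mathcal O[y_0,\dots,y_\ell]$ with $Q[f]=0$ for all $f\in Z'$, choose one of least total degree. This degree is positive, so some $\partial Q/\partial y_i$ is a nonzero polynomial of smaller degree. By minimality, $(\partial Q/\partial y_i)[f]\ne0$ for some $f\in Z'$.

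Every vector $h$ in the Zariski tangent space $T_fZ'\subset V$ satisfies
$$\sum_{j=0}^\ell\frac{\partial Q}{\partial y_j}[f]\;h^{(j)}=0.$$
This is a nonzero linear differential equation of order at most $\ell$. Hence $\dim Z'\le\dim T_fZ'\le\ell$. ∎

**Proposition 7.** Let $F$ be continuable, and put $W=W(F)$ and $W_0=W\cap\mathcal O$. If $\dim W/W_0<\infty$ and $F$ is differentially algebraic over $\mathcal M$, then $\dim W<\infty$.

*Proof.* We may assume that $F$ is not entire. After clearing denominators, $P[F]=0$ for some nonzero $P\in\mathcal O[y_0,\dots,y_\ell]$. Every branch of $F$ satisfies the same equation.

Choose branches $F_1,\dots,F_q$ whose classes form a basis of $W/W_0$, and let $B$ be their span. Then $q\ge1$ and $W=B\oplus W_0$.

*Step 1: a chain of algebraic groups.* Let $\Delta\subset GL(W)$ be the monodromy group. It fixes $W_0$ pointwise. It is countable, so it is the union of finitely generated subgroups $\Delta_1\subset\Delta_2\subset\cdots$.

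Choose finite-dimensional spaces $V_1\subset V_2\subset\cdots\subset W_0$ such that $\Delta_N$ preserves $B\oplus V_N$. For this it suffices that $V_N$ contain the $W_0$-components of the $gF_i$, where $g$ runs through a finite generating set of $\Delta_N$.

The automorphisms of $W$ that fix $W_0$ pointwise and preserve $B\oplus V_N$ form a linear algebraic group, by restriction to $B\oplus V_N$. It is closed in the corresponding group for $N+1$. Let $G_N$ be the Zariski closure of $\Delta_N$ in it. Then $G_N$ is a closed subgroup of $G_{N+1}$.

*Step 2: the dimensions are bounded.* We have $gF_i\in Z(B\oplus V_N)$ for all $g\in\Delta_N$, and hence for all $g\in G_N$. So
$$g\mapsto(gF_1,\dots,gF_q)$$
is an injective morphism from $G_N$ to $Z(B\oplus V_N)^q$. By Lemma 6, $\dim G_N\le q\ell$.

We can therefore fix $N$ so large that both of the following hold.

* (i) For all $N'\ge N$ we have $\dim G_{N'}=\dim G_N$. Hence $G_N$ has finite index in $G_{N'}$.
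* (ii) Every $\Delta_N$-invariant linear form on $W/W_0$ is $\Delta$-invariant.

Condition (ii) can be met because the spaces of invariant forms are finite-dimensional and decrease with $N$.

*Step 3: averaging.* Let $\lambda$ be a linear form on $W$ that vanishes on $B\oplus V_N$. It is $G_N$-invariant, because $(g-1)W\subset B\oplus V_N$ for $g\in G_N$.

Let $N'\ge N$. By (i), the $G_{N'}$-orbit of $\lambda$ is finite. Its average $\bar\lambda$ is $G_{N'}$-invariant and agrees with $\lambda$ on $W_0$. Thus $\lambda-\bar\lambda$ is a $\Delta_N$-invariant form on $W/W_0$, and by (ii) it is $\Delta$-invariant. It follows that $\lambda$ is $\Delta_{N'}$-invariant.

Since $N'$ was arbitrary, $\lambda$ is $\Delta$-invariant. But $\lambda(F_1)=0$ and $\Delta F_1$ spans $W$, so $\lambda=0$. Therefore $W=B\oplus V_N$, which is finite-dimensional. ∎

## 4. Binomial transforms

Fix $\eta\ne0$ and put
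$$\kappa(z)=\sum_{n\ge0}\frac{(\eta z)^n}{(n!)^2}.$$

**Proposition 8.** Suppose that $z_0$ lies on no line through two points of $\Sigma$. Let $f$ be a continuable germ with $\dim W(f)<\infty$ and infinitely many singular points. Then for every entire function $F_0$, the germ
$$F(z)=F_0(z)+\int_{z_0}^z\kappa(z-\zeta)f(\zeta)\,d\zeta$$
is differentially transcendental over $\mathcal M$.

*Proof.* Put $U=W(f)$, and for $g\in U$ let $Tg(z)=\int_{z_0}^z\kappa(z-\zeta)g(\zeta)\,d\zeta$. Since $\kappa$ is entire, $Tg$ is continued along a path by integrating along that path. For a loop $\gamma$ this gives
$$(Tg)^\gamma(z)=T(g^\gamma)(z)+\int_\gamma\kappa(z-\zeta)g(\zeta)\,d\zeta.\tag{8}$$
In such integrals $g$ is always continued along the path of integration. The last term of (8) is entire in $z$.

Hence $F$ is continuable and $W(F)\subset T(U)+\mathcal O$. In particular, $W(F)/(W(F)\cap\mathcal O)$ is finite-dimensional. By Proposition 7, it suffices to prove that $\dim W(F)=\infty$.

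*Step 1: a sequence of periods.* Let $\sigma$ be a singular point of $f$. The segment $[z_0,\sigma)$ lies in $Y$. Any path from $z_0$ into a small punctured disc about $\sigma$ is homotopic to a loop, followed by part of this segment, followed by a path in the punctured disc. So some branch of $f$, continued along the segment, fails to extend holomorphically to $\sigma$.

Finitely many branches span $U$. Hence one branch $g$ fails in this way at infinitely many distinct points $\sigma_1,\sigma_2,\dots$.

Let $\gamma_j$ be the loop that follows the segment towards $\sigma_j$, goes once counterclockwise round a small circle about $\sigma_j$, and returns along the segment. Put
$$\Pi_j(z)=\int_{\gamma_j}\kappa(z-\zeta)g(\zeta)\,d\zeta.$$
By (8), $F$ has a branch $G$ such that $G-Tg$ is entire, and
$$\Pi_j=G^{\gamma_j}-G-T(g^{\gamma_j}-g)\in W(F)+T(U).$$
Since $\dim T(U)<\infty$, it is enough to show that the $\Pi_j$ are linearly independent. So suppose that $\sum_{j=1}^J\xi_j\Pi_j=0$ with $\xi_j\in\mathbb C$.

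*Step 2: all moments vanish.* Put
$$\nu_n=\sum_{j=1}^J\xi_j\int_{\gamma_j}\zeta^ng(\zeta)\,d\zeta.$$
Then $|\nu_n|\le CR^n$ for some $C$ and $R$. Differentiating the relation $N$ times at $z=0$ and dividing by $\eta^N$, we get
$$\sum_{n\ge0}\frac{(-\eta)^n\nu_n}{n!\,(N+n)!}=0\qquad(N\ge0).$$
Suppose that $n_0$ is the least index with $\nu_{n_0}\ne0$, and multiply by $(N+n_0)!$. The term $n=n_0$ becomes a nonzero number independent of $N$. The remaining terms have total modulus at most $Ce^{R|\eta|}/(N+1)$. Letting $N\to\infty$ gives a contradiction. So $\nu_n=0$ for all $n$.

*Step 3: the Cauchy transform.* Choose $\rho>0$ so small that the closed discs $|z-\sigma_j|\le2\rho$, $j\le J$, are pairwise disjoint, and each avoids $z_0$, the other points of $\Sigma$, and the other $J-1$ segments. Take the circles in the loops $\gamma_j$ to have radius $\rho$.

Let $K$ be the union of the $J$ segments and the $J$ closed discs of radius $\rho$. It is a tree with a disc attached at the end of each segment, so $\mathbb C\setminus K$ is connected. The function
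$$\Phi(z)=\sum_{j=1}^J\xi_j\int_{\gamma_j}\frac{g(\zeta)}{\zeta-z}\,d\zeta$$
is holomorphic on $\mathbb C\setminus K$. For large $z$ it equals $-\sum_n\nu_nz^{-n-1}=0$. Hence $\Phi=0$ on $\mathbb C\setminus K$.

Fix $j$. Let $\Omega$ be the annulus $\rho<|z-\sigma_j|<2\rho$, slit along the segment. Let $\tilde g$ be the function on $\Omega$ obtained by continuing $g$ along the segment and then counterclockwise. Let $\gamma_j'$ be the loop $\gamma_j$ with radius $2\rho$ in place of $\rho$.

The difference $\gamma_j'-\gamma_j$ is the oriented boundary of $\Omega$, and the values of $g$ on it are the boundary values of $\tilde g$. Cauchy's formula and $\Phi=0$ give, for $z\in\Omega$,
$$2\pi i\,\xi_j\,\tilde g(z)=\xi_j\int_{\gamma_j'}\frac{g(\zeta)}{\zeta-z}\,d\zeta+\sum_{k\ne j}\xi_k\int_{\gamma_k}\frac{g(\zeta)}{\zeta-z}\,d\zeta.$$
The right side is holomorphic in the whole disc $|z-\sigma_j|<2\rho$. By the choice of $\sigma_j$, the function $\tilde g$ has no such extension. So $\xi_j=0$ for every $j$. ∎

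**Proof of Theorem 3.** Take $\eta=\delta/4$. For $n=j+k$, the beta integral gives
$$\int_0^t\frac{(t^2-u^2)^j}{4^j(j!)^2}\,\frac{u^{2k}}{(2k)!}\,du=\binom nk\frac{t^{2n+1}}{(2n+1)!}.$$
Multiply by $\delta^jm_k$ and sum. For small $t$ we obtain a formula of Sonine type:
$$S_\delta(t)=\int_0^t\kappa(t^2-u^2)\,S'(u)\,du.\tag{9}$$

Write the linear equation for $S$ in monic form, and let $\ell$ be its order. Choose a closed discrete set $\Sigma'$, with $\Sigma'=-\Sigma'$, that contains $0$ and all poles of the coefficients. Put $\Sigma=\{\tau^2:\tau\in\Sigma'\}$. Squaring is a double covering $\mathbb C\setminus\Sigma'\to\mathbb C\setminus\Sigma$.

Choose a small $t_0\notin\Sigma'$ such that $z_0=t_0^2$ lies on none of the countably many lines through two points of $\Sigma$. Near $z_0$, use the square root with $\sqrt{z_0}=t_0$, and put
$$f(\zeta)=\frac d{d\zeta}S(\sqrt\zeta).$$
This germ is continuable. Each of its branches comes from a local solution of the linear equation at $t_0$ or at $-t_0$, so $\dim W(f)\le2\ell$. If $\tau\ne0$ is a singular point of $S$, then $\tau^2$ is a singular point of $f$. So $f$ has infinitely many singular points.

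By (9),
$$F(z):=S_\delta(\sqrt z)=\int_0^{t_0}\kappa(z-u^2)S'(u)\,du+\int_{z_0}^z\kappa(z-\zeta)f(\zeta)\,d\zeta.$$
The first integral is entire in $z$. By Proposition 8, $F$ is differentially transcendental over the field of meromorphic functions of $z$.

Finally, the meromorphic functions of $t$ form a quadratic extension of the meromorphic functions of $z=t^2$, and $d/dz=(2t)^{-1}d/dt$. So if $S_\delta$ and its derivatives generated a field of finite transcendence degree over $\mathcal M$, the same would hold for $F$ in the variable $z$. Hence $S_\delta$ is differentially transcendental over $\mathcal M$, and so is $E_\delta=S_\delta'$. ∎

## 5. Proof of Theorem 2 and the corollaries

We return to the moments $m_n=\mathcal L(X^n)$.

**Lemma 9.** If $a_i+a_j\notin\mathbb Z_{\le0}$ for all $i<j$, then $S$ has infinitely many singular points.

*Proof.* *Step 1: $S$ is not entire.* Every $h_n$ is nonzero, and $h_0=1$. The ratio $h_{n+1}/h_n$ is asymptotic to $n^4/16$ if $p=4$, and to $n^4$ if $p=3$. So there is $\theta>0$ such that $|h_n|\ge\theta^{2n}((2n)!)^2$ for all $n$. By (1),
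$$\bigl|\det(m_{i+j})_{0\le i,j\le n}\bigr|\ge\theta^{n(n+1)}\prod_{i=0}^n((2i)!)^2.$$

Suppose that $S$ is entire. Then $|m_k|\le C(\theta/8)^k(2k)!$ for some $C$. Since $(2i+2j)!\le4^{i+j}(2i)!\,(2j)!$, expanding the determinant gives
$$\bigl|\det(m_{i+j})_{0\le i,j\le n}\bigr|\le(n+1)!\,C^{n+1}(\theta/2)^{n(n+1)}\prod_{i=0}^n((2i)!)^2.$$
The two bounds contradict each other for large $n$.

*Step 2: periodicity.* Equation (3) has $2\pi$-periodic entire coefficients. Its leading coefficient vanishes only at the points $t_k=p\pi+2\pi k$, $k\in\mathbb Z$. Let $\mathcal V$ be its space of solutions on the upper half-plane. By continuation from $0$, we regard $S$ as an element of $\mathcal V$.

The translation $(\tau f)(t)=f(t+2\pi)$ is an automorphism of the finite-dimensional space $\mathcal V$. Let $\mathcal V_0$ be the subspace of solutions that extend holomorphically to the disc $|t-p\pi|<2\pi$.

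Suppose that $S$ has only finitely many singular points. Then $\tau^kS\in\mathcal V_0$ for all $k\ge k_0$, for some $k_0$. The span of these vectors is finite-dimensional and $\tau$-stable, so it is also $\tau^{-1}$-stable. Therefore $\tau^kS\in\mathcal V_0$ for every $k\in\mathbb Z$.

Thus $S$ extends to every disc $|t-t_k|<2\pi$. These extensions agree on the overlaps, since each overlap is convex and meets the upper half-plane. So $S$ is holomorphic for $\operatorname{Im}t>-1$. Equation (3) is nonsingular in the lower half-plane, so $S$ is entire. This contradicts Step 1. ∎

Step 1 also shows that, under the same hypothesis, $\sum_n m_n(\delta)t^n/n!=e^{\delta t}\sum_n m_nt^n/n!$ has radius of convergence zero. This is why the denominators $(2n)!$ and $(2n+1)!$ are the natural ones.

**Proof of Theorem 2.** Clearly 2 implies 1.

If 3 fails, then $\delta\ne0$, and $S$ satisfies the hypotheses of Theorem 3 by Theorem 1 and Lemma 9. So 1 fails.

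Finally, assume 3. If $\delta=0$, then equation (3) gives 2. Otherwise we may assume by symmetry that $a+b=-N$ for an integer $N\ge0$. Then $v_k=0$ for $k>N$. The polynomials $\phi_k^a$ with $k>N$ span the ideal generated by $\phi_{N+1}^a$, so $\mathcal L$ vanishes on this ideal.

On the series $\sum_n(X+\delta)^nt^{2n+1}/(2n+1)!$, the operator $d^2/dt^2-\delta$ acts as multiplication by $X$. Applying $\mathcal L$, we get
$$\phi_{N+1}^a\Bigl(\frac{d^2}{dt^2}-\delta\Bigr)S_\delta=0,$$
which gives 2. ∎

**Proof of Corollary 4.** Gessel and Zeng [GZ, §4] proved that $\Gamma_{n+1}=\mathcal L((X+\delta)^n)$, where $p=3$, the parameters $a,b,c$ are as in the corollary, and
$$\delta=a^2-\alpha\bar\alpha-\alpha(\beta-\bar\beta)+\bar\alpha(\gamma-\bar\gamma).$$
Since $2a=(\alpha-z)+(\bar\alpha+y)$, we have
$$\delta=a^2-(\alpha-z)(\bar\alpha+y)-yz=\tfrac14(x-y-z)^2-yz.$$
So $4\delta=x^2+y^2+z^2-2(xy+yz+zx)$. Now apply Theorem 2 and formula (4). ∎

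**Proof of Corollary 5.** By [GZ, §4], $H_{2n+1}=\mathcal L((X+\frac14)^n)$ with $p=3$ and $a=b=c=\frac12$. Here $\delta=\frac14$ and every $a_i+a_j$ equals $1$. So Theorem 2 gives the first assertion.

For the second, let $\mathcal B$ be the linear functional with $\mathcal B(u^n)=B_n$, where $B_1=-\frac12$. Put $m_n=\mathcal B((u+\frac12)^{2n})$. Then
$$m_n(-\tfrac14)=\mathcal B\bigl(u^n(u+1)^n\bigr)=\sum_k\binom nkB_{n+k},\qquad E(t)=\frac{t/2}{\sinh(t/2)}.$$
The function $E$ is meromorphic with infinitely many poles, and each pole is a singular point of $S$. Moreover $S$ satisfies the linear equation $E\,S''-E'S'=0$ over $\mathcal M$. So Theorem 3 applies with $\delta=-\frac14$. ∎
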